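\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,stmaryrd}
\usepackage[inline]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}

\renewcommand{\emptyset}{\varnothing}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\newcommand{\evid}[1]{\textsf{#1}}
\newcommand{\cH}{\mathcal H}
\newcommand{\NN}{\mathbb N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fw}{\mathfrak w}
\DeclareMathOperator{\rk}{rk}

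\begin{document}

\title{Minimal Factorizations when Irreducibles Are Not Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cossu and Tringali proved that, in a weakly positive monoid which is locally finitely generated up to units in a weak sense, every non-unit has finitely many minimal factorizations up to equivalence, provided that all irreducibles are atoms. We study what happens without this proviso. For irreducibles of infinite degree the conclusion always holds, even under a weaker local hypothesis, and this contains the original theorem. For irreducibles of any finite degree, including the usual ones, it holds in all positive monoids satisfying the same hypothesis, and hence in the commutative and one-sided duo cases: with $n$ local generators, an element has at most $(n+2)2^{n-1}-1$ inequivalent irreducible divisors, and the bound is attained. In general, however, the conclusion fails in every finite degree. We construct a finitely presented, reduced, atomic submonoid of a group in which one element has minimal factorizations of unbounded length. We also show that a finitely generated monoid need not be factorable if it is not Dedekind-finite.
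\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}\label{sec:intro}

One of the first finiteness theorems of factorization theory states that, in a cancellative commutative monoid which is locally finitely generated modulo units, every non-unit is a product of atoms in only finitely many essentially different ways \cite[Proposition 2.7.8]{GeHK}. Two adjustments are needed before the statement has a chance of surviving in other monoids. Atoms may be missing altogether, so one factors into \emph{irreducibles} \cite{Tr22}. Moreover, a single relation such as $x=x^2$ can produce factorizations of every length, so one counts only the \emph{minimal} ones \cite{AnTr}. A monoid is called FmF-factorable if every non-unit has at least one and, up to equivalence, only finitely many minimal factorizations into irreducibles.

Cossu and Tringali \cite{CT} carried out these adjustments for monoids endowed with a preorder. They proved that a weakly positive monoid which is weakly locally finitely generated up to units (weakly l.f.g.u.) is factorable, and that it is FmF-atomic \emph{if all its irreducibles are atoms} \cite[Corollary 4.8 and Theorem 4.12]{CT}. For the divisibility preorder, this gives the same conclusions for Dedekind-finite weakly l.f.g.u.\ monoids \cite[Theorem 5.1]{CT}; an earlier result on atomic factorizations is in \cite{Tr20}.

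The hypothesis in italics excludes precisely the monoids for which irreducibles were introduced, and it is not necessary for the finiteness of minimal factorizations \cite[Remark 5.5]{CT}. It is therefore natural to ask whether every weakly l.f.g.u.\ weakly positive monoid is FmF-factorable. To our knowledge, subsequent work has not decided this. In \cite[Theorem 3.8]{CT24}, the finiteness of the set of irreducibles up to equivalence is an assumption. In the reduced power monoids of \cite{CT26,Tr26}, each element has finitely many divisors to begin with. The paper \cite{GeMe} on finitely presented monoids deals with factorizations into generators or atoms. The finitely generated commutative case would follow from an assertion made in the proof of \cite[Corollary 3.3]{CT24}, but that assertion is incorrect (Example \ref{exa:commutative}).

We answer the question in the negative, and we prove two theorems in which the hypothesis on irreducibles is removed.

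\subsection*{Plan of the paper.}
Sect.~\ref{sec:premonoids} recalls irreducibles of degree $s$, where $2\le s\le\infty$ and $s=2$ gives the usual notion. In Sect.~\ref{sec:rank} we attach to each non-unit a \emph{rank}, which counts local generators up to equivalence. Every weakly l.f.g.u.\ weakly positive monoid has locally finite rank, but not conversely. For a weakly positive monoid $\cH$ of locally finite rank, we prove that
\begin{enumerate*}[label=\textup{(\roman*)}]
\item $\cH$ is always FmF in degree $\infty$ (Corollary \ref{cor:infinite}), which contains the theorem of Cossu and Tringali because all degrees coincide under their hypothesis; and
\item $\cH$ is FmF in every degree if it is positive or, more generally, if the equivalence induced by its preorder is a congruence (Corollary \ref{cor:positive}).
\end{enumerate*}
The second result rests on an optimal estimate: a non-unit of rank $n$ has, up to equivalence, at most
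\[
(n+2)2^{n-1}-1,\qquad 2^n+n-1,\qquad\text{or}\qquad n
\]
irreducible divisors of degree $s$, according as $s=2$, $3\le s<\infty$, or $s=\infty$ (Theorem \ref{thm:bound} and Example \ref{exa:sharp}). A variant of the argument covers one-sided congruences and equivalence classes of bounded size (Theorem \ref{thm:stabilizers}).

Sect.~\ref{sec:divisibility} specializes to divisibility. In particular, every commutative, left duo, or right duo weakly l.f.g.u.\ monoid is FmF-factorable (Theorem \ref{thm:classical}), while Dedekind-finiteness cannot be dropped even from the existence part of \cite[Theorem 5.1]{CT} (Proposition \ref{prop:no-irreducibles}). Finally, Sect.~\ref{sec:counterexample} gives a reduced, atomic submonoid of a group, defined by five relations, in which a fixed element has minimal factorizations of unbounded length in every finite degree (Theorem \ref{thm:counterexample}). Thus the statement ``every weakly l.f.g.u.\ weakly positive monoid is FmF in degree $s$'' is true if and only if $s=\infty$.

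\section{Premonoids and degrees of irreducibility}\label{sec:premonoids}

We mostly use the terminology of \cite{CT}. We write $\NN$ for the non-negative integers, $\llb m,n\rrb$ for the set of integers between $m$ and $n$, and $\langle A\rangle$ for the submonoid generated by a set $A$. In a monoid $H$, we say that $y$ \evid{divides} $x$, and write $y\mid_H x$, if $x\in HyH$. The set of divisors of $x$ is $D(x)$.

A \evid{premonoid} is a pair $\cH=(H,\preceq)$ consisting of a monoid and a preorder on it. We write $x\approx y$ if $x\preceq y\preceq x$, and $x\prec y$ if $x\preceq y$ and $x\not\approx y$. A \evid{class} is an equivalence class of $\approx$. The class of the identity is denoted by $\cH^\times$. Its elements are the \evid{units} of $\cH$, and all other elements are \evid{non-units}.

\begin{definition}[{\cite[Definition 2.3]{CT}}]
The premonoid $\cH$ is a \evid{weakly positive monoid} if $uxv\preceq x\preceq yxz$ for all $u,v\in\cH^\times$ and $x,y,z\in H$. It is a \evid{positive monoid} if $1_H\preceq x$ for every $x$, and $x\preceq y$ implies $uxv\preceq uyv$ for all $u,v\in H$.
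\end{definition}

\begin{remarks}\label{rem:basic}
(1) In a weakly positive monoid, a divisor $y$ of $x$ satisfies either $y\approx x$ or $y\prec x$. Multiplying an element by units does not change its class, and every multiple of a non-unit is a non-unit. We use these facts without comment.

(2) A positive monoid is weakly positive \cite[Remark 2.4(5)]{CT}, and its equivalence $\approx$ is a congruence.

(3) If $H$ is \evid{Dedekind-finite}, that is, $xy=1_H$ implies $yx=1_H$, then $(H,\mid_H)$ is weakly positive and its units are the invertible elements. If $H$ is \evid{left duo} ($xH\subseteq Hx$ for all $x$) or \evid{right duo} ($Hx\subseteq xH$ for all $x$), then $H$ is Dedekind-finite and $(H,\mid_H)$ is positive; see \cite[Example 2.5 and the proof of Corollary 5.9]{CT}.
\end{remarks}

Irreducibles of finite degree come from \cite{CT21}, and those of infinite degree from \cite{Tr23}. For $s=2$, items (2) and (3) below agree with \cite[Definitions 3.1 and 3.2]{CT}.

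\begin{definition}\label{def:degree}
Let $\cH$ be a premonoid, and let $s$ be an integer $\ge2$ or $\infty$.

(1) A non-unit $a$ is an \evid{irreducible of degree $s$} if there is no expression $a=x_1\cdots x_k$ with $k\in\llb2,s\rrb$ and non-units $x_1,\dots,x_k\prec a$. An \evid{irreducible} is an irreducible of degree $2$. A non-unit $a$ is an \evid{atom} if it is not a product of two non-units, and a \evid{quark} if there is no non-unit $b\prec a$. We let $\iota_s(x)$ be the number of classes that contain an irreducible of degree $s$ dividing $x$.

(2) An \evid{$s$-factorization} of $x$ is a word $a_1\ast\cdots\ast a_k$ whose letters are irreducibles of degree $s$ with $a_1\cdots a_k=x$. For two words $\fa$ and $\fb$ over $H$, we write $\fa\sqsubseteq\fb$ if, for each class, $\fb$ has at least as many letters in that class as $\fa$. The words are \evid{equivalent} if $\fa\sqsubseteq\fb\sqsubseteq\fa$. An $s$-factorization of $x$ is \evid{minimal} if it is $\sqsubseteq$-minimal among the $s$-factorizations of $x$.

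(3) We call $\cH$ \evid{FmF in degree $s$} (resp., \evid{BmF in degree $s$}) if each non-unit has an $s$-factorization and its minimal $s$-factorizations are finite in number up to equivalence (resp., bounded in length). For $s=2$, we say \evid{FmF-factorable} and \evid{BmF-factorable}.

(4) We call $\cH$ \evid{factorable} (resp., \evid{atomic}) if each non-unit is a product of irreducibles (resp., atoms), and \evid{FmF-atomic} if each non-unit has at least one and, up to equivalence, finitely many minimal $2$-factorizations consisting of atoms.
\end{definition}

An irreducible of degree $s$ is irreducible of every smaller degree, so $\iota_\infty(x)\le\iota_s(x)\le\iota_2(x)$. A strict $\sqsubseteq$-inequality forces a strict inequality of lengths, so every $s$-factorization lies above a minimal one. The next lemma is the argument of \cite[Theorem 4.11(ii)]{CT}, run with Dickson's lemma as suggested there.

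\begin{lemma}\label{lem:dickson}
If $\iota_s(x)$ is finite, then $x$ has finitely many minimal $s$-factorizations up to equivalence.
\end{lemma}

\begin{proof}
Put $n:=\iota_s(x)$, and map each $s$-factorization of $x$ to the vector in $\NN^n$ that counts its letters in each of the $n$ available classes. This turns $\sqsubseteq$ into the product order. By Dickson's lemma \cite[Theorem 1.5.3]{GeHK}, a subset of $\NN^n$ has finitely many minimal elements.
\end{proof}

\begin{lemma}\label{lem:collapse}
In a weakly positive monoid, all irreducibles have degree $\infty$ under either of the following conditions:
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every irreducible is an atom or a quark.
\item Every element equivalent to an irreducible is irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
Otherwise, choose an irreducible $a$ and an expression $a=x_1\cdots x_k$ with non-units $x_i\prec a$, making $k\ge2$ as small as possible. Then $b:=x_2\cdots x_k$ is a non-unit, so $a$ is neither an atom nor a quark, and (a) fails. Since $a=x_1b$ is irreducible, we have $b\approx a$ and hence $k\ge3$. By the minimality of $k$, the element $b$ is not irreducible, so (b) fails too.
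\end{proof}

Condition (b) holds, for instance, if $\preceq$ is an order, or if equivalent elements always differ by invertible factors.

\section{Finite rank and minimal factorizations}\label{sec:rank}

In this section and the next, $\cH=(H,\preceq)$ is a weakly positive monoid. Following \cite[Definition 4.1]{CT}, we call $\cH$ \evid{weakly l.f.g.} if $K:=\langle D(x)\rangle$ is finitely generated for each non-unit $x$, and \evid{weakly l.f.g.u.} if each such $K$ is generated by $K\cap\cH^\times$ and finitely many further elements. We relax the latter condition by counting generators up to equivalence.

\begin{definition}
The \evid{rank} $\rk(x)$ of a non-unit $x$ is the least $n$ for which there are classes $C_1,\dots,C_n$ of non-units such that every non-unit in $D(x)$ is a product of elements of $C_1\cup\dots\cup C_n$. If there is no such $n$, then $\rk(x):=\infty$. We say that $\cH$ has \evid{locally finite rank} if all its non-units have finite rank.
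\end{definition}

\begin{remarks}\label{rem:rank}
(1) If $\cH$ is weakly l.f.g.u., then for each non-unit $x$ there is a finite set $A$ of non-units with $D(x)\subseteq\langle\cH^\times\cup A\rangle$. Each non-unit in $D(x)$ is then a product of elements of $\cH^\times A\cH^\times$, whence $\rk(x)\le|A|$. So $\cH$ has locally finite rank.

(2) The converse fails already for divisibility in commutative monoids. Adjoin a new identity to the group $(\mathbb Q,+)$. The non-units of the resulting monoid form a single class, so they have rank one. Yet they are divisible by every element, there is only one unit, and the monoid is not finitely generated.
\end{remarks}

The rank has an exact arithmetic meaning. The existence part of the following proof is a minimal counterexample argument of the kind used in \cite[Theorem 4.7]{CT} and \cite[Lemma 2.3]{Tr23}.

\begin{theorem}\label{thm:rank}
A non-unit $x$ has finite rank if and only if $\iota_\infty(x)$ is finite and every non-unit in $D(x)$ has an $\infty$-factorization. In this case, $\rk(x)=\iota_\infty(x)$.
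\end{theorem}

\begin{proof}
If every non-unit in $D(x)$ has an $\infty$-factorization, then $\rk(x)\le\iota_\infty(x)$, because the letters of these factorizations divide $x$.

Conversely, let $n:=\rk(x)$ be finite, and let $E$ be the union of $n$ classes as in the definition of the rank. Suppose that some element of $E\cap D(x)$ has no $\infty$-factorization. As $E$ consists of finitely many classes, there is a $\preceq$-minimal such element $y$. It is not irreducible of degree $\infty$, so $y=y_1\cdots y_k$ with non-units $y_i\prec y$. Each $y_i$ divides $x$ and is therefore a product of elements of $E\cap D(x)$. These elements are strictly smaller than $y$ and hence have $\infty$-factorizations. Then so does $y$, a contradiction. It follows that every non-unit in $D(x)$ has an $\infty$-factorization.

Finally, let $a\in D(x)$ be irreducible of degree $\infty$, and write $a=g_1\cdots g_k$ with $g_i\in E$. The $g_i$ cannot all be strictly smaller than $a$. So $a\approx g_i$ for some $i$, which proves $\iota_\infty(x)\le n$.
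\end{proof}

\begin{corollary}\label{cor:infinite}
Every weakly positive monoid of locally finite rank is FmF in degree $\infty$, and its non-units have $s$-factorizations for every $s$. Under either condition of Lemma \ref{lem:collapse}, it is FmF in every degree.
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm:rank} with Lemmas \ref{lem:dickson} and \ref{lem:collapse}, noting that an $\infty$-factorization is an $s$-factorization for every $s$.
\end{proof}

By Remark \ref{rem:rank}(1), this contains \cite[Corollary 4.8]{CT}. If all irreducibles are atoms, then $\infty$-factorizations, $2$-factorizations, and factorizations into atoms are the same, and we recover \cite[Theorem 4.12]{CT}.

\section{Positive monoids and beyond}\label{sec:positive}

An irreducible of finite degree need not be equivalent to a generator. What we can say is that, when it is written as a product of generators, it is equivalent to a prefix and to a suffix that overlap in exactly one letter.

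\begin{lemma}\label{lem:overlap}
Let $E$ be a set of non-units, and let $a\in\langle\cH^\times\cup E\rangle$ be irreducible. There are $g\in E$ and $p,q\in\langle\cH^\times\cup E\rangle$ such that
\begin{equation}\label{equ:overlap}
a=pgq\qquad\text{and}\qquad pg\approx a\approx gq.
\end{equation}
If $a$ has degree $3$, we may also require that $g\approx a$ or $q\approx a$.
\end{lemma}

\begin{proof}
Write $a=h_1\cdots h_m$ with $h_j\in\cH^\times\cup E$, and let $i\ge1$ be least with $h_1\cdots h_i\approx a$. Put $p:=h_1\cdots h_{i-1}$, $g:=h_i$, and $q:=h_{i+1}\cdots h_m$. Then $p\prec a\approx pg$, so $g$ is not a unit and belongs to $E$. If $p$ is a unit, then $gq\approx a$. If not, $a$ is the product of the non-units $p\prec a$ and $gq$, and irreducibility gives $gq\approx a$ again.

Suppose that $g\prec a$ and $q\prec a$. Since $g\prec pg$ and $g\prec gq$, neither $p$ nor $q$ is a unit. So $a$ is a product of three strictly smaller non-units and does not have degree $3$.
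\end{proof}

Define the \evid{right stabilizer} of $y\in H$ by $R(y):=\{q\in H: yq\approx y\}$. In \eqref{equ:overlap}, we have $q\in R(pg)$. Two irreducibles can now be compared by exchanging their suffixes: if $a=pgq$ and $a'=p'g'q'$ are as in \eqref{equ:overlap}, then
\begin{equation}\label{equ:exchange}
q'\in R(pg)\ \text{ and }\ gq'\approx g'q'\qquad\Longrightarrow\qquad a'\approx gq'\preceq pgq'\approx a.
\end{equation}

\begin{lemma}\label{lem:stabilizer}
Assume that $\approx$ is a right congruence, that is, $y\approx y'$ implies $yq\approx y'q$. Then $R(y)$ contains $\cH^\times$ and depends only on the class of $y$, and $qr\in R(y)$ if and only if $q,r\in R(y)$. If $\approx$ is a congruence, then $R(y)$ is also a union of classes.
\end{lemma}

\begin{proof}
If $q,r\in R(y)$, then $yqr\approx yr\approx y$. If $qr\in R(y)$, then $y\preceq yq\preceq yqr\approx y$, so $yq\approx y$ and $yr\approx yqr\approx y$. The other claims are immediate from the definitions.
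\end{proof}

\begin{theorem}\label{thm:bound}
Let $\cH$ be a weakly positive monoid in which $\approx$ is a congruence, and let $x$ be a non-unit of finite rank $n$. Then
\[
\iota_2(x)\le(n+2)2^{n-1}-1,\qquad \iota_s(x)\le2^n+n-1\ \text{ for } 3\le s<\infty,\qquad \iota_\infty(x)=n.
\]
\end{theorem}

\begin{proof}
The last equality is part of Theorem \ref{thm:rank}. Let $C_1,\dots,C_n$ be classes as in the definition of $\rk(x)$, and let $E$ be their union. For an irreducible $a\in D(x)$, set
\[
B(a):=\{i\in\llb1,n\rrb: C_i\subseteq R(a)\}.
\]
By Lemma \ref{lem:stabilizer}, a product of units and elements of $E$ lies in $R(a)$ if and only if each of its non-unit factors lies in a class indexed by $B(a)$. Thus $B(a)$ determines $R(a)\cap\langle\cH^\times\cup E\rangle$. We count two kinds of irreducible divisors separately.

\smallskip
\textsc{Case 1:} $a\in R(a)$. Since $a$ is a non-empty product of elements of $E$, the set $B(a)$ is non-empty. If $a'$ is of the same kind and $B(a')=B(a)$, then $a'\in R(a)$, so $a'\preceq aa'\approx a$. By symmetry, $a'\approx a$. This case therefore accounts for at most $2^n-1$ classes.

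\smallskip
\textsc{Case 2:} $a\notin R(a)$. Write $a=pgq$ as in Lemma \ref{lem:overlap}, with $g\in C_i$. We have $q\in R(pg)=R(a)$. If $i$ were in $B(a)$, then $R(a)$ would contain $gq$ and hence $a$. So $i\notin B(a)$.

Suppose that $a'=p'g'q'$ is of the same kind and yields the same pair $(i,B(a))$. Then $q'\in R(a)=R(pg)$, and $g\approx g'$ implies $gq'\approx g'q'$. By \eqref{equ:exchange} and symmetry, $a'\approx a$. There are $n2^{n-1}$ pairs $(i,B)$ with $i\notin B$, so this case accounts for at most $n2^{n-1}$ classes. The bound on $\iota_2(x)$ follows.

If $a$ falls under Case 2 and has degree $3$, then $q\not\approx a$, because $q\in R(a)$ and $a\notin R(a)$. Lemma \ref{lem:overlap} then gives $a\approx g$, which leaves at most $n$ classes in this case. Hence $\iota_s(x)\le\iota_3(x)\le2^n-1+n$ for $s\ge3$.
\end{proof}

The bounds are attained for every $n$ and every $s$.

\begin{example}\label{exa:sharp}
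Let $H$ be the free monoid on an $n$-element set $X$. For $w\in H$ and $g\in X$, let $\nu_g(w)$ be the smaller of $2$ and the number of occurrences of $g$ in $w$. Declare $w\preceq w'$ if $\nu_g(w)\le\nu_g(w')$ for all $g\in X$. This makes $H$ a positive monoid whose only unit is the empty word. For $B\subseteq X$, let $w_B$ be the product, in some order, of the squares of the letters in $B$.

If $g\in X\setminus B$ and the word $w_Bgw_B$ is cut into two pieces, then one piece contains $w_Bg$ or $gw_B$ and is equivalent to the whole word. So $w_Bgw_B$ is irreducible. If $B\ne\emptyset$, $s$ is finite, and $w_B^s$ is cut into at most $s$ pieces, then one copy of $w_B$ remains uncut. So $w_B^s$ is irreducible of degree $s$. For fixed $s$, these $n2^{n-1}+2^n-1$ words are pairwise inequivalent, and they include the $n$ letters, which are atoms. Their product $x$ has rank $n$, and Theorem \ref{thm:bound} holds for $x$ with equality in degrees $2$, $s$, and $\infty$.
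\end{example}

The equivalence in the next corollary may be compared with the classical fact that a cancellative commutative monoid has the finite factorization property if and only if it is atomic and each element has finitely many non-associated irreducible divisors \cite{HK}.

\begin{corollary}\label{cor:positive}
Let $\cH$ be a positive monoid or, more generally, a weakly positive monoid in which $\approx$ is a congruence. The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\cH$ has locally finite rank.
\item $\cH$ is factorable, and each non-unit has finitely many irreducible divisors up to equivalence.
\end{enumerate}
They imply that $\cH$ is FmF in every degree. In particular, every weakly l.f.g.u.\ positive monoid is FmF-factorable.
\end{corollary}

\begin{proof}
Corollary \ref{cor:infinite} and Theorem \ref{thm:bound} show that (a) implies (b). Conversely, $\rk(x)\le\iota_2(x)$ for every non-unit $x$ if $\cH$ is factorable. The rest follows from Corollary \ref{cor:infinite}, Lemma \ref{lem:dickson}, and Remark \ref{rem:rank}(1).
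\end{proof}

In the weakly l.f.g.u.\ case, much less than a congruence is needed.

\begin{theorem}\label{thm:stabilizers}
Let $\cH$ be a weakly l.f.g.u.\ weakly positive monoid. Suppose that, for each non-unit $x$, there are only finitely many sets of the form $R(y)\cap D(x)$ with $y\in D(x)$. Then $\iota_2(x)$ is finite for every non-unit $x$, and $\cH$ is FmF in every degree. The supposition holds in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item The relation $\approx$ is a right congruence.
\item $\cH$ is weakly l.f.g.\ and its classes have bounded finite size.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a non-unit $x$, and let $A$ be as in Remark \ref{rem:rank}(1). Write each irreducible $a\in D(x)$ as in Lemma \ref{lem:overlap}, with $E=A$. As $pg$ and $q$ divide $x$, we see from \eqref{equ:exchange} that the pair $(g,R(pg)\cap D(x))$ determines the class of $a$. There are finitely many such pairs, so $\iota_2(x)$ is finite. Corollary \ref{cor:infinite} and Lemma \ref{lem:dickson} now give the first assertion.

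In case (i), Lemma \ref{lem:stabilizer} shows that $R(y)\cap D(x)$ is determined by $R(y)\cap A$.

In case (ii), take a finite set $A'$ with $D(x)\subseteq\langle A'\rangle$. Given $y\in D(x)$, form the directed graph on the class of $y$, rooted at $y$, with an edge $z\to zg$ labelled $g$ whenever $g\in A'$ and $zg\approx y$. If $q=g_1\cdots g_m$ with $g_j\in A'$, then $y\preceq yg_1\cdots g_j\preceq yq$ for all $j$. So $q\in R(y)$ if and only if $g_1,\dots,g_m$ label a path starting at the root. The isomorphism type of the rooted labelled graph therefore determines $R(y)\cap D(x)$, and there are finitely many types.
\end{proof}

Passing to the opposite monoid gives the same conclusions when $\approx$ is a left congruence.

\section{Back to divisibility}\label{sec:divisibility}

From now on, all arithmetic notions for a monoid $H$ refer to the premonoid $(H,\mid_H)$. Thus $x\approx y$ means $HxH=HyH$, and $\approx$ is Green's relation $\mathcal J$. The following theorem extends \cite[Theorem 5.1]{CT}; for a precursor of item (ii), see \cite{Tr20}.

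\begin{theorem}\label{thm:classical}
Let $H$ be a Dedekind-finite monoid that is weakly l.f.g.u.\ or, more generally, has locally finite rank.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $H$ is FmF in degree $\infty$.
\item $H$ is FmF-atomic if and only if it is atomic.
\item If $\mathcal J$ is a congruence, and in particular if $H$ is commutative, left duo, or right duo, then $H$ is FmF in every degree.
\end{enumerate}
\end{theorem}

\begin{proof}
Items (i) and (iii) follow from Remarks \ref{rem:basic} and Corollaries \ref{cor:infinite} and \ref{cor:positive}. As for (ii), a non-unit divisor of an atom differs from it by invertible factors and is itself an atom. So every word $\sqsubseteq$-below a word of atoms consists of atoms. If $H$ is atomic, each non-unit therefore has a minimal $2$-factorization consisting of atoms. All such factorizations are minimal $\infty$-factorizations, and (i) applies. The converse is obvious.
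\end{proof}

Even in the commutative case, one has to count classes of irreducibles rather than irreducibles, and there is no bound on the ratio of two minimal lengths.

\begin{example}\label{exa:commutative}
Give $\NN\times\mathbb Z\times\{0,1\}$ the operation that adds the first two coordinates and takes the maximum of the third. Consider the submonoid of all $(i,j,\epsilon)$ with $j\ge0$ or $\epsilon=1$, and let $H$ be its quotient by the congruence identifying $(i,j,0)$ with $(i,j,1)$ whenever $i\ge2$. Then $H$ is commutative and \evid{reduced} (its only invertible element is the identity). It is generated by the atoms $w:=(1,0,0)$ and $y:=(0,1,0)$ together with $(0,-1,1)$.

The elements $g_j:=(0,j,1)$, with $j\in\mathbb Z$, form a class. If one of them is a product of two elements, then one factor belongs to this class. So the $g_j$ are infinitely many irreducibles. For $n\ge1$, the element $(2,n,1)$ has the $2$-factorizations
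\[
w\ast w\ast y^{\ast n}\qquad\text{and}\qquad w\ast w\ast g_n.
\]
Both are minimal: in a factorization below either of them, the first coordinate forces both copies of $w$ to be present, and the second coordinate then prevents any other letter from being dropped. The ratio of their lengths is $(n+2)/3$.

This contradicts Corollary 3.3 in the arXiv version of \cite{CT24}, according to which such ratios are bounded. Its proof takes the set of irreducibles of a reduced, finitely generated, commutative monoid to be finite. The main theorem of \cite{CT24}, which concerns a fixed finite set of factors, is not affected.
\end{example}

Next we show that Theorem \ref{thm:classical} and \cite[Theorem 5.1]{CT} fail without Dedekind-finiteness.

\begin{proposition}\label{prop:no-irreducibles}
There is a four-generator monoid that has non-units but no irreducibles. In particular, it is not factorable.
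\end{proposition}

\begin{proof}
Put $f(0):=0$ and $f(n):=1/|n|$ for every non-zero integer $n$. Consider the following self-maps of $\mathbb Q_{\ge0}\times\mathbb Z^{\NN}$:
\begin{align*}
\alpha(r;n_0,n_1,\dots)&:=(r;n_0+1,n_1,\dots),\\
\beta(r;n_0,n_1,\dots)&:=(r+f(n_0);n_1,n_2,\dots),\\
\gamma(r;n_0,n_1,\dots)&:=(r;0,n_0,n_1,\dots).
\end{align*}
Let $H$ be the monoid generated under composition by $\alpha$, $\alpha^{-1}$, $\beta$, and $\gamma$. For $q\in\mathbb Q_{\ge0}$, let $\tau_q$ add $q$ to the rational coordinate. We have $\beta\alpha^n\gamma=\tau_{f(n)}$ for all $n\in\mathbb Z$. So $\beta\gamma=1_H$, and every $\tau_q$ is a central element of $H$. No element of $H$ decreases the rational coordinate, so $\tau_q\mid_H\tau_{q'}$ if and only if $q\le q'$.

If a word in the generators has a $\beta$ to the left of a $\gamma$, we can extract from it a central factor $\beta\alpha^n\gamma$. By induction, each $h\in H$ has the form $\tau_q\ell\rho$ with $\ell\in\langle\alpha,\alpha^{-1},\gamma\rangle$ and $\rho\in\langle\alpha,\alpha^{-1},\beta\rangle$. Here $\ell$ has a left inverse and $\rho$ has a right inverse in $H$, whence $\tau_q\ell\rho\approx\tau_q$. Thus $h$ is a non-unit of $(H,\mid_H)$ exactly when $q>0$. In that case, it is the product of the strictly smaller non-units $\tau_{q/2}$ and $\tau_{q/2}\ell\rho$.
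\end{proof}

\section{A finitely presented counterexample}\label{sec:counterexample}

In this section, $H$ is the monoid with generating set $X:=\{a,b,c,d,t,u,v,y,z\}$ and defining relations
\begin{gather*}
\text{(R1)}\ \ tz=zt,\qquad \text{(R2)}\ \ tu=utz,\qquad \text{(R3)}\ \ zab=abt,\\
\text{(R4)}\ \ ab=uababv,\qquad \text{(R5)}\ \ cd=ycdt.
\end{gather*}

\begin{theorem}\label{thm:counterexample}
The monoid $H$ is reduced, FmF-atomic, and embeddable in a group. For every integer $s\ge2$, the element $cdab$ has minimal $s$-factorizations of arbitrarily large length. So $H$ is neither BmF nor FmF in any finite degree; in particular, it is not BmF-factorable.
\end{theorem}

The first four relations allow $t^nab$ to duplicate itself, which will put irreducibles of every finite degree in its class. The fifth, modelled on the relation $x^2=yx^2y$ of \cite[Example 5.6]{CT}, makes all the elements $t^nab$ divide $cdab$.

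We write $X$-words by juxtaposition and reserve $\ast$ for factorizations. A \evid{segment} of a word is a block of consecutive letters, and a \evid{move} replaces a segment that is one side of a relation with the other side. Two words represent the same element if and only if they are linked by a sequence of moves.

We begin with the group embedding. It combines van der Waerden's device of acting on normal words \cite{vdW} with the following elementary lemma, in which a permutation is called \evid{free} if all its orbits are infinite.

\begin{lemma}\label{lem:extension}
Let $N$ be a countable subset of an uncountable set $\Omega$, and let $f\colon N\to N$ be injective.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $f$ extends to a permutation of $\Omega$, which can be chosen free if $f$ has no periodic points.
\item If $S$ and $T$ are free permutations of $\Omega$ such that $S(N)\subseteq N$ and $fS=Tf$ on $N$, then $f$ extends to a permutation $F$ of $\Omega$ with $FS=TF$.
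\end{enumerate}
\end{lemma}

\begin{proof}
(i) The complements of $N$ and $f(N)$ have the same cardinality, which gives the first claim. If $f$ has no periodic points, it splits $N$ into chains of type $\NN$ or $\mathbb Z$. Prolong each chain of the first type backwards, using new points of $\Omega$, and divide the remaining points into chains of type $\mathbb Z$.

(ii) On $N':=\bigcup_{n\ge0}S^{-n}(N)$, set $F(\omega):=T^{-n}f(S^n\omega)$ for any $n\ge0$ with $S^n\omega\in N$. This is independent of $n$ and defines an injective extension of $f$ with $FS=TF$ on $N'$. The sets $N'$ and $F(N')$ are countable, and they are unions of $S$-orbits and of $T$-orbits, respectively. So each of their complements consists of $|\Omega|$ infinite orbits. Match these orbits bijectively and extend $F$ equivariantly on each of them.
\end{proof}

\begin{proposition}\label{prop:embedding}
The monoid $H$ embeds in a group.
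\end{proposition}

\begin{proof}
Let $N$ be the set of $X$-words that have none of
\[
zt,\qquad abt,\qquad ut^iz\ \ (i\ge1),\qquad uababv,\qquad ycdt
\]
as a segment. Let $N_0$ consist of the words in $N$ that begin with neither $t$ nor $z$, including the empty word $\varepsilon$. The words in $N$ are precisely those of the form $t^iz^j\fr$ with $i,j\in\NN$ and $\fr\in N_0$, and this expression is unique.

\smallskip
\textsc{Part 1: An action by injections.} We define a map $\lambda_g\colon N\to N$ for each $g\in X$. Below, $\fw,\fw'\in N$ and $\fr\in N_0$. For $g\in\{b,c,d,t,v\}$, put $\lambda_g(\fw):=g\fw$. For the other letters, put
\begin{align*}
\lambda_z(t^iz^j\fr)&:=t^iz^{j+1}\fr,\\
\lambda_a(\fw)&:=\begin{cases}z^iabz^j\fr&\text{if }\fw=bt^iz^j\fr,\\ a\fw&\text{if }\fw\text{ does not begin with }b,\end{cases}\\
\lambda_y(\fw)&:=\begin{cases}cd\fw'&\text{if }\fw=cdt\fw',\\ y\fw&\text{otherwise},\end{cases}\\
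\lambda_u(t^iz^j\fr)&:=\begin{cases}t^i\lambda_a(b\fw')&\text{if }i=j\text{ and }\fr=ababv\fw',\\ t^mut^{i-m}z^{j-m}\fr&\text{otherwise, where }m:=\min(i,j).\end{cases}
\end{align*}
None of these values contains a forbidden segment. Moreover,
\begin{equation}\label{equ:represents}
\lambda_g(\fw)\text{ and }g\fw\text{ represent the same element of }H,
\end{equation}
by (R1), (R4), (R5), and the consequences $abt^i=z^iab$ and $ut^mz^m=t^mu$ of (R1)--(R3).

The maps satisfy the five relations. This is immediate for (R1) and (R5). For (R2), increasing both $i$ and $j$ by one prefixes a $t$ to $\lambda_u(t^iz^j\fr)$ in either case of the definition. Relation (R3) follows from the formula $\kappa(t^iz^j\fr)=z^iabz^j\fr$, where $\kappa:=\lambda_a\lambda_b$. For (R4), we have $\kappa^2\lambda_v(\fw)=ababv\fw$, which $\lambda_u$ sends to $\kappa(\fw)$.

Each $\lambda_g$ is injective. Only $a$, $y$, and $u$ need attention. The two cases for $\lambda_a$ are distinguished by whether the value, stripped of its initial $z$'s, begins with $ab$, and those for $\lambda_y$ by the first letter of the value. In each of these cases, the argument can be read off the value. The two cases for $\lambda_u$ are distinguished by whether the first letter outside $\{t,z\}$ is $a$ or $u$. In the first case, $\lambda_a(b\fw')$ does not begin with $t$, so the value determines $i$ and $\lambda_a(b\fw')$, and hence $\fw'$. In the second, it determines $m$, $i-m$, $j-m$, and $\fr$.

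Lastly, $\lambda_y$ has no periodic points. Under iteration, a word gets shorter until the second case applies, and from then on it begins with $y$ and grows at every step.

\smallskip
\textsc{Part 2: An action by permutations.} Choose an uncountable set $\Omega_0\supseteq N_0$, put $\Omega:=\mathbb Z^2\times\Omega_0$, and identify $t^iz^j\fr\in N$ with $(i,j,\fr)$. We extend each $\lambda_g$ to a permutation $\Lambda_g$ of $\Omega$.

Let $\Lambda_t$ and $\Lambda_z$ be the translations by $(1,0)$ and $(0,1)$. These two permutations and their product are free. By Lemma \ref{lem:extension}(i), choose extensions $\Lambda_a$, $\Lambda_c$, and $\Lambda_y$, with $\Lambda_y$ free. By Lemma \ref{lem:extension}(ii) and relations (R2), (R3), and (R5), the injections $\lambda_u$, $\kappa$, and $\lambda_c\lambda_d$ extend to permutations $\Lambda_u$, $K$, and $L$ such that
\[
\Lambda_u\Lambda_t\Lambda_z=\Lambda_t\Lambda_u,\qquad K\Lambda_t=\Lambda_zK,\qquad L\Lambda_t=\Lambda_y^{-1}L.
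\]
Now set
\[
\Lambda_b:=\Lambda_a^{-1}K,\qquad \Lambda_d:=\Lambda_c^{-1}L,\qquad \Lambda_v:=(\Lambda_uK^2)^{-1}K.
\]
These extend $\lambda_b$, $\lambda_d$, and $\lambda_v$, the last because $\kappa=\lambda_u\kappa^2\lambda_v$. All five relations hold by construction, so we obtain a homomorphism $\Lambda$ from $H$ to the symmetric group of $\Omega$. By \eqref{equ:represents}, $\Lambda(h)(\varepsilon)$ is a word representing $h$ for each $h\in H$. Hence $\Lambda$ is injective.
\end{proof}

Put $X_0:=\{a,b,t,u,v,z\}$, and let $e_n:=t^nab\in H$ for $n\in\NN$. Relations (R1)--(R4) involve only letters of $X_0$, while both sides of (R5) contain $c$. Consequently, every word representing $e_n$, or a divisor of $e_n$, is an $X_0$-word.

\begin{lemma}\label{lem:loads}
Every word representing $e_m$ contains the letter $b$. If $e_n\mid_He_m$, then $n\le m$.
\end{lemma}

\begin{proof}
Let the letters of $X_0$ act on infinite sequences of non-negative integers by sending $(i,j,r_1,r_2,\dots)$ to
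\begin{align*}
a&\colon (i,j,r_1,r_2,\dots), & t&\colon (i+1,j,r_1,r_2,\dots), & u&\colon (i,i,j,r_1,r_2,\dots),\\
b&\colon (j,0,r_1,r_2,\dots), & z&\colon (i,j+1,r_1,r_2,\dots), & v&\colon (r_1,0,r_2,r_3,\dots).
\end{align*}
Read an $X_0$-word from left to right, and record the first entry of the current sequence just before each occurrence of $b$. Starting from $(i,j,\mathbf r)$, the two sides of each of (R1)--(R4) give the same final sequence and the same set of recorded values:
\[
\begin{array}{c|cccc}
&\text{(R1)}&\text{(R2)}&\text{(R3)}&\text{(R4)}\\ \hline
\text{sequence}&(i+1,j+1,\mathbf r)&(i+1,i+1,j,\mathbf r)&(j+1,0,\mathbf r)&(j,0,\mathbf r)\\
\text{values}&\emptyset&\emptyset&\{i\}&\{i\}
\end{array}
\]
For instance, $uababv$ leads successively to $(i,i,j,\mathbf r)$, $(i,0,j,\mathbf r)$, $(0,0,j,\mathbf r)$, and $(j,0,\mathbf r)$, and records $i$ twice.

It follows that the set of values recorded from the zero sequence is unchanged by moves. For the words representing $e_m$, this set is $\{m\}$, so they all contain $b$. If $e_n\mid_He_m$, one of them has the segment $t^nab$, whose last letter records a value of at least $n$. Hence $n\le m$.
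\end{proof}

\begin{lemma}\label{lem:irreducibles}
For all integers $n\ge0$ and $s\ge2$, the element $f_{n,s}:=e_n(e_nv)^s$ is an irreducible of degree $s$ such that $e_n=u^sf_{n,s}$. In particular, $f_{n,s}\approx e_n$.
\end{lemma}

\begin{proof}
By (R4), then (R2) and (R1), and then (R3), we have
\[
e_n=t^nuababv=ut^nz^nababv=ut^nabt^nabv=ue_n(e_nv).
\]
Iterating gives $e_n=u^sf_{n,s}$. As $e_n$ divides $f_{n,s}$, the two elements are equivalent. They are non-units, since no move applies to the empty word.

Call a word \evid{balanced} if its letters $u$ and $v$, read as opening and closing brackets, form a well-formed bracket sequence, possibly empty. Moves preserve this property: (R4) inserts or deletes an adjacent pair $uv$ in the bracket sequence, and the other relations leave the sequence unchanged. We claim that every word representing $f_{n,s}$ has the form
\begin{equation}\label{equ:blocks}
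\fw_1v\,\fw_2v\cdots\fw_sv,
\end{equation}
where each $\fw_i$ is balanced and represents a multiple of $e_n$.

The word $t^nab(t^nabv)^s$ has this form, so it suffices to examine one move. The only side of a relation containing $v$ is $uababv$. If an occurrence of it used one of the $s$ displayed letters $v$, then some $\fw_i$ would end in $uabab$, which is impossible for a balanced word. So the move takes place inside one $\fw_i$, and it changes neither its balancedness nor the element it represents. This proves the claim.

Suppose now that $f_{n,s}=x_1\cdots x_k$ with $k\le s$. Concatenating words that represent the $x_j$, we get a word \eqref{equ:blocks} cut in at most $s-1$ places. Some $\fw_i$ is uncut and hence lies within the word for some $x_j$. Then $f_{n,s}\approx e_n\mid_Hx_j$, so $x_j$ is not strictly smaller than $f_{n,s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counterexample}]
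Both sides of every relation have length at least two, so no move applies to the empty word or to a single letter. Therefore $H$ is reduced and Dedekind-finite, and each generator is an atom that is equivalent only to itself. So $H$ is atomic and has locally finite rank, and it is FmF-atomic by Theorem \ref{thm:classical}(ii). It embeds in a group by Proposition \ref{prop:embedding}.

Put $x:=cdab$. We claim that every word representing $x$ has the form
\begin{equation}\label{equ:shape}
y^mcd\fw,\qquad\text{where }m\in\NN\text{ and }\fw\text{ is an $X_0$-word representing }e_m.
\end{equation}
This holds for the word $cdab$. A move by one of (R1)--(R4) takes place inside $\fw$. A move by (R5) produces either $y^{m+1}cdt\fw$ or, when $m\ge1$ and $\fw=t\fw'$, the word $y^{m-1}cd\fw'$. In the first case, $t\fw$ represents $e_{m+1}$. In the second, $\fw'$ represents $e_{m-1}$, because $e_m=te_{m-1}$ and $H$ is cancellative. The claim follows.

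Fix integers $s\ge2$ and $n\ge1$. By (R5) and Lemma \ref{lem:irreducibles}, we have $x=y^ncde_n=y^ncdu^sf_{n,s}$, so
\[
\fa:=y^{\ast n}\ast c\ast d\ast u^{\ast s}\ast f_{n,s}
\]
is an $s$-factorization of $x$. Let $\fb\sqsubseteq\fa$ be a minimal $s$-factorization of $x$. Each letter of $\fb$ either is one of $y$, $c$, $d$, $u$ or is equivalent to $e_n$, and letters of the latter kind are represented by $X_0$-words. Replacing the letters of $\fb$ with representing words thus gives a word \eqref{equ:shape} in which $m$ is the number of letters of $\fb$ equal to $y$.

By Lemma \ref{lem:loads}, $\fw$ contains $b$. So $\fb$ has a letter equivalent to $e_n$, and the word representing this letter is a segment of $\fw$. It follows that $e_n\mid_He_m$, and the same lemma gives $m\ge n$. Hence $\fb$ has length at least $n$. Since $n$ was arbitrary, the proof is complete.
\end{proof}

\begin{thebibliography}{99}

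\bibitem{AnTr} A.\,A.~Antoniou and S.~Tringali, \emph{On the arithmetic of power monoids and sumsets in cyclic groups}, Pacific J.~Math.~\textbf{312} (2021), 279--308.

\bibitem{CT} L.~Cossu and S.~Tringali, \emph{Factorization under local finiteness conditions}, J.~Algebra \textbf{630} (2023), 128--161; arXiv:2208.05869.

\bibitem{CT21} L.~Cossu and S.~Tringali, \emph{Abstract factorization theorems with applications to idempotent factorizations}, Israel J.~Math.~\textbf{263} (2024); arXiv:2108.12379.

\bibitem{CT24} L.~Cossu and S.~Tringali, \emph{On the finiteness of certain factorization invariants}, Ark.~Mat.~\textbf{62} (2024); cited according to arXiv:2301.09961.

\bibitem{CT26} L.~Cossu and S.~Tringali, \emph{On the arithmetic of power monoids}, J.~Algebra \textbf{686} (2026), 793--813.

\bibitem{GeHK} A.~Geroldinger and F.~Halter-Koch, \emph{Non-Unique Factorizations. Algebraic, Combinatorial and Analytic Theory}, Pure Appl.~Math.~\textbf{278}, Chapman \& Hall/CRC, 2006.

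\bibitem{GeMe} A.~Geroldinger and Z.~Mesyan, \emph{Factorization in finitely-presented monoids}, arXiv:2509.01037.

\bibitem{HK} F.~Halter-Koch, \emph{Finiteness theorems for factorizations}, Semigroup Forum \textbf{44} (1992), 112--117.

\bibitem{Tr20} S.~Tringali, \emph{Factorization in monoids and rings}, arXiv:2005.01681.

\bibitem{Tr22} S.~Tringali, \emph{An abstract factorization theorem and some applications}, J.~Algebra \textbf{602} (2022), 352--380.

\bibitem{Tr23} S.~Tringali, \emph{A characterisation of atomicity}, Math.~Proc.~Cambridge Philos.~Soc.~\textbf{175} (2023); arXiv:2209.05238.

\bibitem{Tr26} S.~Tringali, \emph{Power monoids and their arithmetic: a survey}, arXiv:2602.15754.

\bibitem{vdW} B.\,L.~van der Waerden, \emph{Free products of groups}, Amer.~J.~Math.~\textbf{70} (1948), 527--528.

\end{thebibliography}

\end{document}
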